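# Exact relativistic figures of equilibrium in a self-gravitating Wald magnetosphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigidly rotating charged stars immersed in Wald's field $A=a\xi^\flat$ have recently been modeled with the electromagnetic energy-momentum tensor omitted from the Einstein equations. We restore this term and prove the existence of the corresponding exact solutions of the Einstein–Maxwell–Euler system. The construction starts from static stars obeying a nonlinear version of Wald's charge law. Every such star, whatever its compactness and its ratio $|Q|/M<1$, can be set in slow rigid rotation and placed in a weak, self-gravitating external magnetic field of the Ernst–Wild type. The result covers a general class of barotropic fluids, including all polytropes and fluids of constant energy density. When the external field is tuned to the rotation, the exact potential is $a\xi^\flat+O(a^3)$.

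## I. Introduction

In a vacuum spacetime, every Killing vector $\xi$ gives a test solution $A=a\xi^\flat$ of the Maxwell equations, where $\xi^\flat$ is the associated one-form. For $\xi=k+\Omega\eta$, a combination of the stationary and axial Killing vectors, this is Wald's asymptotically uniform magnetosphere [1]. Doruchowski, Mach, Trova, and Juraev [2] observed that the same potential can be sourced by a charged perfect fluid moving along $\xi$. They integrated the Euler equation for constant-density and polytropic fluids and computed stellar models numerically. Their system retains the Lorentz force but omits the gravitational field of $F_{\mu\nu}$, although both are of order $a^2$. As they point out, it is therefore not strictly compatible with the full set of Einstein equations.

In this article we remove that approximation and prove that exact figures of equilibrium exist. The parameter $a$ may be arbitrarily large, and gravity need not be weak. The angular velocity and the external field are assumed to be small. Wald's configuration is recovered as $a\to0$.

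Magnetized rotating stars have long been computed numerically [3,4]. The first integral for rigidly rotating charged fluids is also known; see [5] for a recent account. The static configurations used below are interior solutions of Weyl type [6–8]. The nonlinear counterpart of Wald's uniform field is generated by the Harrison transformation [9], which Ernst and Wild applied to black holes [10]. This transformation does not in general preserve perfect fluids, and the exact stellar models of [11] have anisotropic pressure.

Existence theorems for neutral rotating stars near the Newtonian limit were proved by Heilig [12] and Makino [13]. Andréasson, Kunze, and Rein [14] treated collisionless matter. The closest result known to us is that of Thaller [15], who constructed rotating clouds of charged collisionless matter, again near the Newtonian limit and without an external field. Newtonian magnetic stars were constructed in [16]. For strong gravity, slow rotation has been studied to second order in perturbation theory [17,18].

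We borrow from [14,15] the use of Laplacians in different dimensions and of a first-order equation for the last metric function. Deforming the domain to handle the stellar surface is classical; see [12,19]. The new ingredients are an invertibility proof for charged stars of arbitrary compactness and the matching of a perfect-fluid star to a Harrison-transformed exterior.

Section II introduces the charge law, and Sec. III the field equations. The main theorem is stated in Sec. IV. It is proved without the external field in Sec. V, and in full in Sec. VI. Section VII concludes. Two facts about static stars are derived in the Appendices.

We use the signature $(-,+,+,+)$ and Gaussian units with $c=G=1$.

## II. Nonlinear Wald charge law

Let $\rho_0$ be the rest-mass density and $h=(\varepsilon+p)/\rho_0$ the specific enthalpy. The equation of state is $p=P(h)$, with $\rho_0=P'(h)$. We assume that $\Pi(h):=p/\rho_0$ is smooth for $h\ge1$ and that
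$$\Pi(1)=0,\qquad \Pi>0\ \text{ for } h>1,\qquad \Pi'\le1. \tag{1}$$
Since $(\ln\rho_0)'=(1-\Pi')/\Pi$, the densities $\rho_0$ and $\varepsilon=\rho_0(h-\Pi)$ are positive and nondecreasing in $h$. They need not vanish at the surface $h=1$. Polytropes have $\Pi=(h-1)/(n+1)$, and $n=0$ gives constant energy density. For $h<1$ we set $p=\rho_0=0$ and fix any smooth extension of $\Pi$.

The fluid has four-velocity $u=\xi/N$, where $N^2=-\xi\cdot\xi$, and carries the current $j=\rho_{\rm c}u$. Write $A=a\mathcal A$ and $\Phi=\mathcal A_\mu\xi^\mu$. The Euler equation becomes
$$\rho_0\,d(hN)=a\rho_{\rm c}\,d\Phi. \tag{2}$$

The potential $A=a\xi^\flat$ cannot hold exactly once its gravity is included. In a matter-free region where $\xi$ is timelike, the Maxwell equations would give $R_{\mu\nu}\xi^\nu=0$. The Einstein equations make $R_{\mu\nu}\xi^\mu\xi^\nu$ a positive multiple of the electromagnetic energy density, so the field would vanish there.

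We therefore modify Wald's relation $\Phi=-N^2$. Put
$$S=2aN,\qquad C=\sqrt{1+S^2},\qquad \Phi_a(N)=-\frac{2N^2}{1+C}.$$
Then $\Phi_a'=-2N/C$, and $\Phi_a$ solves the Weyl-type relation $N^2+\Phi-a^2\Phi^2=0$. Given central values $N_{\rm c}$ and $h_{\rm c}>1$, define $H_a(N)$ by
$$NH_a'=-H_a+\frac{S^2}{1+S^2}\,[H_a+2\Pi(H_a)],\qquad H_a(N_{\rm c})=h_{\rm c}. \tag{3}$$
The equation integrated in [2] is (3) with $S^2$ in place of $S^2/(1+S^2)$. Finally, define $\mathcal F_a$ and $\mathcal G_a$ by
$$\mathcal F_a(\Phi_a(N))=NH_a(N),\qquad \mathcal G_a(\Phi_a(N))=-\frac{2N}{C}\,[H_a+2\Pi(H_a)].$$
These functions are smooth and even in $a$, and (3) says that $\mathcal F_a'=a^2\mathcal G_a$. Hence (2) is solved, for arbitrary fields $N$ and $\Phi$, by
$$h=\frac{\mathcal F_a(\Phi)}{N},\qquad \rho_{\rm c}=a\rho_0\,\mathcal G_a(\Phi). \tag{4}$$

We adopt (4) as the charge law. Wherever $\Phi=\Phi_a(N)$, it reduces to $h=H_a(N)$ and $\rho_{\rm c}=-(S/C)(\varepsilon+3p)$. The law of [2] is $\rho_{\rm c}=-S(\varepsilon+3p)$.

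## III. Field equations

We use corotating coordinates, so that $\xi=\partial_t$ and $\eta=\partial_\varphi$:
$$ds^2=-e^{2\nu}dt^2+X(d\varphi+w\,dt)^2+m(d\rho^2+d\zeta^2),\qquad \mathcal A=\Phi\,dt+\Psi\,d\varphi. \tag{5}$$
Here
$$W=\rho B,\quad X=W^2e^{-2\nu},\quad m=e^{2\sigma-2\nu},\quad \Psi=\rho^2\psi,\quad N^2=e^{2\nu}-Xw^2.$$
The unknowns $U=(B,\nu,\psi,\Phi,w)$ and $\sigma$ are even in $\rho$ and in $\zeta$. The operators $\nabla$ and $\Delta$ refer to the flat $(\rho,\zeta)$ plane, with polar coordinates $(r,\theta)$ and $z=\rho+i\zeta$. We write $\mathsf e=d\Phi-w\,d\Psi$ and $\mathsf v=We^{-2\nu}w$.

With $h$ given by (4), the Lagrangian $R-F_{\mu\nu}F^{\mu\nu}+16\pi P(h)$ yields the required energy-momentum tensor and current. For the ansatz (5) it reduces, up to a factor and a divergence, to
$$\mathcal L=\nabla\sigma\cdot\nabla W-\operatorname{tr}\mathcal K+8\pi WmP(h),\qquad 
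\mathcal K=W d\nu^2-\frac{X^2}{4W}dw^2-a^2\frac XW\mathsf e^2+a^2\frac WX d\Psi^2 .$$
Varying $\sigma,\nu,\Psi,\Phi,w$, and using the fourth equation in the third, we get
$$\Delta W=16\pi Wmp, \tag{6a}$$
$$\nabla\!\cdot\!(W\nabla\nu)=\frac{X^2}{2W}|\nabla w|^2+a^2\Big(\frac XW|\mathsf e|^2+\frac WX|\nabla\Psi|^2\Big)+4\pi Wm\Big[(\varepsilon+p)\frac{1+\mathsf v^2}{1-\mathsf v^2}+2p\Big], \tag{6b}$$
$$\nabla\!\cdot\!\Big(\frac WX\nabla\Psi\Big)=-\frac XW\,\mathsf e\cdot\nabla w-4\pi Wm\,w\,\frac{\rho_0\mathcal G_a}{N}, \tag{6c}$$
$$\nabla\!\cdot\!\Big(\frac XW\mathsf e\Big)=4\pi Wm\,\frac{\rho_0\mathcal G_a}{N}, \tag{6d}$$
$$\nabla\!\cdot\!\Big(\frac{X^2}W\nabla w\Big)=-4a^2\frac XW\,\mathsf e\cdot\nabla\Psi+16\pi Wm(\varepsilon+p)\frac{Xw}{N^2}. \tag{6e}$$
At $a=0$ these describe a neutral star with a test field $\mathcal A$.

Let $\Delta_n=\partial_\rho^2+(n-2)\rho^{-1}\partial_\rho+\partial_\zeta^2$, and count $\rho^{-1}\partial_\rho$ as a second derivative. We divide the equations (6) by their leading coefficients, so that they begin with $\Delta_4B$, $\Delta_3\nu$, $\Delta_5\psi$, $\Delta_3\Phi$, $\Delta_5w$. Any other second derivative in an equation belongs to an earlier unknown in this list. Interior elliptic estimates can thus be applied to the equations one after another.

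Two Einstein equations remain. The variation of $W$ gives an equation $E=0$, whose leading term is $-\Delta\sigma$. The trace-free part of the meridional equations is
$$\Theta:=W_{zz}-2\sigma_zW_z+2\mathcal K_{zz}=0 .$$
Suppose that $\nabla W\ne0$. Put $\tau=\sigma-\ln|\nabla W|$, let $Z$ be the real one-form with $Z_z=\mathcal K_{zz}/W_z$, and define
$$\kappa=d\tau-Z+8\pi e^{2\tau-2\nu}p\,W\,dW .$$
By (6a), $\Theta=-2W_z\kappa_z$. We *define* $\sigma$ by $\kappa(\partial_r)=0$ and $\tau(0)=0$, that is, by
$$\partial_re^{-2\tau}=-2Z_r\,e^{-2\tau}+16\pi e^{-2\nu}p\,W\partial_rW . \tag{7}$$
This equation is linear along rays. It expresses $m$ through $U$ and $\nabla U$ by quadratures, so (6) becomes a closed system.

**Lemma 1.** A $W^{2,6}_{\rm loc}$ solution of (6) and (7) with $B>0$ and $\nabla W\neq0$ solves all the Einstein–Maxwell–Euler equations and has a regular axis.

*Proof.* When (6) holds, the contracted Bianchi identity reads $2\partial_{\bar z}\Theta=EW_z$, with $E$ real. Dividing by $W_z$ and taking the imaginary part gives
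$$d\kappa+\frac{\Delta W}{|\nabla W|^2}\,dW\wedge\kappa=0. \tag{8}$$
For general fields, the left side of (8) is a linear combination of the residuals of (6). This algebraic identity involves only two derivatives of $U$ and one of $\tau$, so it holds almost everywhere in our regularity class.

Since $\kappa=\kappa_\theta d\theta$, Eq. (8) is a homogeneous linear equation for $\kappa_\theta$ along each ray. As $\kappa_\theta/r$ belongs to $L^6$ near the origin, $\kappa=0$. Hence $\Theta=0$, and then $E=0$.

On the axis $\mathcal K_{zz}=0$ and $W=0$, so (7) gives $\tau=0$. This is the condition $m=X/\rho^2$ of elementary flatness. From $\kappa=0$ and (6a) we obtain $\tau\in W^{2,6}$ and $W\in W^{3,6}$. Hardy's inequality then shows that the Cartesian components of the metric are in $W^{2,6}_{\rm loc}$. Away from the stellar surface they are smooth, by elliptic regularity. ∎

## IV. Static stars and the main result

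A **static Wald star** is a regular, static, spherically symmetric, asymptotically flat solution with $w=\Psi=0$ and $\Phi=\Phi_a(N)$. We require that the fluid fill a ball of finite radius, and normalize $N\to1$ at infinity. The exterior is Reissner–Nordström, with
$$\frac QM=-\frac{2a}{\sqrt{1+4a^2}} .$$
For $a=0$ these are the Tolman–Oppenheimer–Volkoff stars of finite radius. Appendix B shows that they exist for every real $a$ if the polytropic index at the surface satisfies $0\le n<5$.

For any static solution, write the spatial metric as $N^{-2}\gamma$. The field equations are
$$\mathrm{Ric}_\gamma=2\,(d\nu^2-a^2N^{-2}d\Phi^2)-16\pi N^{-2}p\,\gamma, \tag{9a}$$
$$\Delta_\gamma\nu=N^{-2}\big[a^2|d\Phi|_\gamma^2+4\pi(\varepsilon+3p)\big],\qquad \operatorname{div}_\gamma(N^{-2}\nabla\Phi)=4\pi N^{-3}\rho_0\mathcal G_a . \tag{9b}$$
If $\Phi=\Phi_a(N)$, introduce $\lambda$ by $d\lambda=d\nu/C$, and put $\mathcal V(\lambda)=N^{-2}P(H_a(N))$. Equation (3) gives $\mathcal V_\lambda=-N^{-2}(\varepsilon+3p)/C$, and (9) becomes
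$$\mathrm{Ric}_\gamma=2\,d\lambda^2-16\pi\mathcal V\gamma,\qquad \Delta_\gamma\lambda=-4\pi\mathcal V_\lambda . \tag{10}$$

In spherical symmetry $\gamma=ds^2+R^2d\Omega_2^2$, where $ds=B\,dr$, $R=rB$, and $B\to1$ at infinity. Then $\lambda_s>0$ for $s>0$, and
$$R_s^2=1+R^2\lambda_s^2+8\pi R^2\mathcal V\ge1 .$$
In particular, $W=R\sin\theta$ has no critical points.

The following estimate, proved in Appendix A, allows us to treat all values of $a$ and all compactnesses.

**Lemma 2.** In every static Wald star, $H_a'<0$ up to and including the surface, and
$$12\pi N^{-2}R^2(\varepsilon+p)\le6+R^2\lambda_s^2 . \tag{11}$$

**Theorem.** Assume (1), and let a static Wald star with parameter $a_*\in\mathbb R$ be given. For all $(a,\Omega,\Omega_B)$ sufficiently close to $(a_*,0,0)$, the Einstein–Maxwell–Euler equations have a solution of the form (5) on $\mathbb R\times\mathbb R^3$ with the following properties.

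1. The fluid fills a topological ball, rotates rigidly, and obeys (4). It has the same equation of state and central pressure as the static star. The fields are in $W^{2,6}_{\rm loc}\subset C^1$, so there are no surface layers. They are smooth away from the surface, including on the axis.
2. For $\Omega_B=0$ the solution is asymptotically flat, and $\xi=k+\Omega\eta$, where $k$ is an asymptotic time translation. In general, outside a ball it is the Harrison transform, with parameter $b=a\Omega_B$, of an asymptotically flat electrovacuum field with this property.
3. In coordinates that fix the stellar surface, the solution depends smoothly on the parameters. It reduces to the given star at $(a_*,0,0)$.
4. If $a_*=0$ and $\Omega_B=\Omega$, then
$$A=a\xi^\flat+O(a^3),\qquad \rho_{\rm c}=-2aN(\varepsilon+3p)\,[1+O(a^2)].$$
The first estimate holds in $C^1$ on compact sets, and the second holds uniformly in the star.

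The external field strength is $2b$, so $\Omega_B=\Omega$ is the relation $\Omega=b/a$ of [2]. The asymptotics in item 2 are those of magnetized Kerr–Newman black holes. As in that case, they need not be strictly those of the static Melvin universe [20].

## V. Rotating stars

Quantities with an asterisk refer to the given static star. We choose the unit of length so that its coordinate radius satisfies $r_*<1/2$.

### A. Function spaces and the free surface

Let $E^k_\beta$ be the space of functions, even in $\rho$ and $\zeta$, with finite norm
$$\|f\|_{W^{k,6}(r<2)}+\sup_{L\ge1}L^\beta\|f(L\,\cdot)\|_{W^{k,6}(1<r<2)} .$$
The measure is $d\rho\,d\zeta$, and $\rho^{-1}f_\rho$ is included among the second derivatives.

For $0<\beta<n-2$, the map $\Delta_n:E^2_\beta\to E^0_{\beta+2}$ is an isomorphism. Indeed, $\Delta_n$ is the Laplacian on axisymmetric functions in $\mathbb R^n$, and the Newtonian potential has the stated decay. The local second-derivative estimate holds because $\rho^{2-n}$ is a Muckenhoupt $A_6$ weight on $\mathbb R^n$, and Calderón–Zygmund operators are bounded on $L^6$ with such weights [21]. Injectivity follows from the maximum principle.

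Let $\mathcal X$ consist of five-tuples with
$$B\in E^2_{3/4},\qquad \nu,\Phi\in E^2_{3/4}\oplus\mathbb R,\qquad \psi,w\in E^2_{11/4}.$$
Let $\mathcal Y$ have components in $E^0_{11/4}$ for $B,\nu,\Phi$, and in $E^0_{19/4}$ for $\psi,w$. Denote by $e_\nu$ and $e_w$ the constant unit vectors in the $\nu$ and $w$ components. Our unknown is
$$V=U_*+\Omega e_w+v,\qquad v\in\mathcal X .$$

The density may jump at the surface, so we fix the surface by a change of coordinates. Choose a small $d>0$ such that $h_*'<0$ for $|r-r_*|\le2d$. Let $\vartheta(r)\in[0,1]$ be a cutoff supported in this shell and equal to one for $|r-r_*|\le d$.

At a point $\mathbf x$ of the shell, let $\tilde\varsigma$ be the small number for which the enthalpy (4), evaluated at $(1+\tilde\varsigma)\mathbf x$ with field values $V(\mathbf x)+\tilde\varsigma e_\nu$, equals $h_*(r)$. It exists and is a smooth function of these data, because $\partial h/\partial\nu=-h_*$ at the background. Set
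$$\varsigma=\vartheta\tilde\varsigma,\qquad T(\mathbf x)=(1+\varsigma)\mathbf x,\qquad U\circ T=V+\varsigma e_\nu . \tag{12}$$
For small $v$, $\Omega$, and $a-a_*$, the map $T$ is a $W^{2,6}$ diffeomorphism that preserves rays. We have $h\circ T=h_*$ near $r=r_*$, and we set the matter terms to zero for $r>r_*$ in the new coordinates. For $r>1$, $T$ is the identity and $U=V$.

Let $\mathfrak F(V)$ consist of the five residuals of (6), composed with $T$, and the two numbers
$$\nu(0)-\ln N_{\rm c},\qquad \Phi(0)-\Phi_a(N_{\rm c}).$$
Near the surface, $p\circ T$ and $\rho_0\circ T$ are fixed bounded functions. Elsewhere in the star they are smooth functions of $V$. At infinity, the term $w\Delta_3\Psi$ in (6d) has exactly the decay allowed in $\mathcal Y$, and all other nonleading terms decay faster than required. Thus $\mathfrak F$ is a smooth function of $(v,a,\Omega)$ with values in $\mathcal Y\times\mathbb R^2$, and $\mathfrak F(U_*)=0$.

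### B. Invertibility of the linearized system

**Proposition.** The derivative $L=D_v\mathfrak F$ at the static star is an isomorphism $\mathcal X\to\mathcal Y\times\mathbb R^2$.

*Proof.* At linear order $\varsigma=\vartheta\,\delta h[v]/h_*$, where $\delta h[v]$ is the linearization of (4) and involves only $v_\nu$ and $v_\Phi$. The variation of $U$ at a fixed physical point is
$$\delta U=v+\varsigma\,(e_\nu-r\partial_rU_*).$$

The second-order part of $L$ on the $(\nu,\Phi)$ components is $\Delta_3$ multiplied by the matrix $1+\vartheta h_*^{-1}(e_\nu-r\partial_rU_*)\otimes\delta h$. Its determinant is
$$1-\vartheta+\vartheta\,r|h_*'|/h_*>0. \tag{13}$$
The other components enter triangularly, with $\Delta_4$ and $\Delta_5$ on the diagonal. All remaining terms, including the variation of $m$, contain at most first derivatives of $v$. Their coefficients are bounded and decay faster than scaling requires, so these terms are compact. The two constants at infinity balance the two central conditions. Hence $L$ is Fredholm of index zero.

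Suppose now that $Lv=0$. The fields defined by $U_*+\epsilon v$ solve (6) up to $o(\epsilon)$. The proof of Lemma 1 then gives $\kappa=o(\epsilon)$ in $L^6_{\rm loc}$. Therefore $\delta\Theta=0$, and $\delta E=0$ by the Bianchi identity. So $\delta U$ solves all the linearized field equations in the sense of distributions. We show in four steps that it vanishes.

*Step 1: rotation and magnetic field.* The equations for $(\delta w,\delta\Psi)$ decouple from the others. With background coefficients, they are
$$\nabla\!\cdot\!\Big(\frac{X^2}{W}\nabla\delta w\Big)=-4a^2\frac XW\nabla\Phi\cdot\nabla\delta\Psi+16\pi Wm(\varepsilon+p)\frac{X}{N^2}\delta w,$$
$$\nabla\!\cdot\!\Big(\frac WX\nabla\delta\Psi+\frac XW\,\delta w\,\nabla\Phi\Big)=0 .$$
Multiply them by $\delta w$ and $4a^2\delta\Psi$, integrate by parts over $\rho>0$, and add. The boundary terms vanish and the mixed terms cancel, leaving
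$$\int\Big[\frac{X^2}{W}|\nabla\delta w|^2+16\pi Wm(\varepsilon+p)\frac{X}{N^2}\delta w^2+4a^2\frac WX|\nabla\delta\Psi|^2\Big]d\rho\,d\zeta=0 .$$
Thus $\delta w=0$. The second equation then gives $\delta\Psi=0$, also when $a=0$. The perturbation is therefore static.

*Step 2: electric field.* Define $\hat N$ by $\Phi=\Phi_a(\hat N)$, let $\hat H=H_a(\hat N)$, and put
$$\Xi=\frac{N^2+\Phi-a^2\Phi^2}{N}=\frac{N^2-\hat N^2}{N}.$$
For any static solution, the chain rule and (9b) give
$$\Delta_\gamma\Xi=\Xi\Big(|d\nu|_\gamma^2-\frac{a^2}{N^2}|d\Phi|_\gamma^2\Big)+\frac{4\pi\rho_0}{N^2}\Big\{\frac{N^2+\hat N^2}{N}[h+2\Pi(h)]-2\hat N[\hat H+2\Pi(\hat H)]\Big\}.$$
Here $h=\hat N\hat H/N$, so the expression in braces equals $-(1+2\Pi')h\,\Xi+O(\Xi^2)$. Since $\Xi_*=0$, the component of $\delta\Xi$ along the Legendre polynomial $P_\ell(\cos\theta)$ satisfies
$$(R^2\,\partial_s\delta\Xi_\ell)_s=\Big[\ell(\ell+1)+R^2\lambda_s^2-4\pi(1+2\Pi')N^{-2}R^2(\varepsilon+p)\Big]\delta\Xi_\ell .$$

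Only even $\ell$ occur. For $\ell\ge2$, the bracket is nonnegative by (1) and (11), and $\delta\Xi_\ell$ tends to zero at both ends. Hence $\delta\Xi_\ell=0$. For $\ell=0$, the central conditions give $\delta\Xi(0)=0$, and uniqueness for the regular initial value problem gives $\delta\Xi_0=0$. Thus $\delta\Xi=0$, and $(\delta\gamma,\delta\lambda)$ solves the linearization of (10).

*Step 3: nonradial deformations.* We have
$$\delta\gamma=2\,\delta\sigma\,(ds^2+R^2d\theta^2)+2(\delta B/B)R^2\sin^2\theta\,d\varphi^2 .$$
The functions $\delta\sigma$ and $\delta B/B$ agree on the axis. By (7), their rescaled $W^{1,6}$ norms on dyadic annuli are uniformly bounded. Thus $\delta\gamma$ is locally $H^1$ in three dimensions. The linearized equations hold across the axis too, since a line has zero capacity.

We decompose into harmonics as in [17,22]. For even $\ell\ge2$, write
$$\delta\gamma_\ell=2fP_\ell\,ds^2+2R^2\big(k_\ell P_\ell\,\Omega_{AB}+g_\ell D_AD_BP_\ell\big)dx^Adx^B ,$$
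where $\Omega_{AB}$ and $D_A$ are the metric and connection of the unit sphere. Subtract the Lie derivative of the background along
$$\Upsilon_\ell=g_\ell\,D^AP_\ell\,\partial_A-R^2(\partial_sg_\ell)P_\ell\,\partial_s .$$
The metric perturbation becomes $2FP_\ell\,ds^2+2KP_\ell R^2d\Omega_2^2$, with $K=k_\ell+RR_s\partial_sg_\ell$. Denote the transformed scalar perturbation by $qP_\ell$.

The trace-free angular part of (10) gives $F=0$. The $sA$ Ricci equation and the $ss$ Einstein equation then give
$$K_s=-2\lambda_sq,\qquad \frac{2R_s}{R}K_s-\frac{(\ell-1)(\ell+2)}{R^2}K=2\lambda_sq_s+8\pi\mathcal V_\lambda q .$$
Using $4\pi\mathcal V_\lambda=-\lambda_{ss}-2R_s\lambda_s/R$ and eliminating $q$, we obtain
$$\Big(\frac{K_s}{\lambda_s^2}\Big)_s=\frac{(\ell-1)(\ell+2)}{R^2\lambda_s^2}\,K. \tag{14}$$

At the center $\lambda_s\sim s$, and the solutions of (14) behave as $s^{\ell+2}$ or $s^{1-\ell}$. At infinity $\lambda_s\sim s^{-2}$, and they behave as $s^{-\ell-2}$ or $s^{\ell-1}$. Since $R\partial_s=r\partial_r$, the averages of $|K|$ over dyadic intervals are bounded. This excludes the growing behavior at each end. The maximum principle gives $K=0$, and hence $q=0$.

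The nonradial part of the perturbation is therefore the Lie derivative along $\Upsilon=\sum_{\ell\ge2}\Upsilon_\ell$, where the sum converges in distributions. Put $x=\ln r$. The form of $\delta\gamma$ requires that $\partial_x\Upsilon^\theta+\partial_\theta\Upsilon^x=0$, and that $\partial_x\Upsilon^x-\partial_\theta\Upsilon^\theta$ depend on $x$ alone. Consequently $(\partial_x^2+\partial_\theta^2)\Upsilon^x$ depends on $x$ alone.

On the other hand, $\Upsilon^x=(\delta\lambda-\delta\lambda_0)/\lambda_x$, where $\delta\lambda_0$ is the spherical mean. This function is continuous, even about the axis, and $C^1$ off the stellar surface, so the last equation holds across the axis as well. It is $O(r^{-1})$ at the center and $O(r^{1/4})$ at infinity. Its nonconstant Fourier modes have the form $r^{\pm j}\cos j\theta$ with even $j\ge2$, and these bounds exclude all of them.

Since its spherical mean is zero, $\Upsilon^x=0$. Each $g_\ell$ is then constant. It vanishes at the center, where $\delta\sigma=\delta B/B$. Thus $\Upsilon=0$, and the perturbation is spherically symmetric.

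*Step 4: radial deformations.* Now $\delta\sigma=\delta B/B$, and (6a,b) are ordinary differential equations for $\delta B$ and $\delta\nu$. With $\delta\nu(0)=0$, a regular solution is determined by $\delta B(0)$. This uniqueness extends through the surface: a solution that vanishes inside has $\delta h=0$ there and produces no surface term.

A rescaling of $(\rho,\zeta)$ gives the solution $\delta B=(rB_*)_r$, $\delta\nu=r\partial_r\nu_*$, for which $\delta B\to1$ at infinity. Our perturbation is a multiple of it and has $\delta B\to0$. Hence $\delta U=0$. By (13), $\varsigma=0$ and $v=0$. ∎

The implicit function theorem now shows that, for small $f\in\mathcal Y$, $\Omega$, and $a-a_*$, the equation
$$\mathfrak F(V)=(f,0)$$
has a unique solution $V=\mathcal S(f)$ with $v$ small. It depends smoothly on $f$, $a$, and $\Omega$.

Take $f=0$. Then $\nabla W\neq0$ everywhere, so Lemma 1 applies. At infinity $B\to1$, $w\to\Omega$, and $\nu$ and $\Phi$ tend to constants. Also $Z=O(r^{-5/2})$, so integration from the axis gives $\tau=O(r^{-3/2})$. The spacetime is asymptotically flat, with $k=\xi-\Omega\eta$. This proves items 1–3 for $\Omega_B=0$.

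## VI. External magnetic field

An asymptotically uniform field is not a small perturbation at infinity. We therefore apply the Harrison transformation outside the star only, and adjust the interior to fit.

### A. The Harrison transformation

Consider a solution of the matter-free equations (6) on an annulus, and let $*$ be the Hodge star of the plane. Equations (6d,e) allow us to define potentials $\chi$ and $Y$, odd in $\zeta$, by
$$d\chi=\frac XW*\mathsf e,\qquad dY-2a^2(\Psi\,d\chi-\chi\,d\Psi)=\frac{X^2}{W}*dw .$$
Both are smooth, even in $\rho$, and constant on each half of the axis. Put $\mathcal P=\Psi+i\chi$ and $\mathcal E=X+a^2|\mathcal P|^2+iY$.

For a fixed harmonic $W$, the remaining equations are the Ernst equations for $(\mathcal E,a\mathcal P)$. They are invariant under the Harrison transformation [9,10], which for $b=a\Omega_B$ reads
$$\mathcal E'=\frac{\mathcal E}{\Lambda},\qquad \mathcal P'=\frac{\mathcal P+\Omega_B\mathcal E}{\Lambda},\qquad \Lambda=1+2a^2\Omega_B\mathcal P+a^2\Omega_B^2\mathcal E . \tag{15}$$
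Its inverse is obtained by reversing the sign of $\Omega_B$. The transformed fields satisfy $W'=W$, $X'=X/|\Lambda|^2$, and
$$dw'=|\Lambda|^2dw+\frac{2W}{X}*\mathrm{Im}(\bar\Lambda\,d\Lambda),\qquad d\Phi'=w'\,d\Psi'-\frac{W}{X'}*d\chi' . \tag{16}$$
The functions $\Lambda$ and $\chi'$ are even in $\rho$ and constant along each half of the axis. Hence the one-forms (16) are smooth there.

We subtract from $\Psi'$ its value on the axis, which is the same on both halves. We fix the integration constants by requiring $w'=w$ and $\Phi'=\Phi$ at the equatorial point $r=15/2$. This defines a map $\mathcal H$ between axis-regular solutions on any annulus containing that point. At $a=0$ it adds $\Omega_B\eta^\flat$ to $\mathcal A$, up to a constant multiple of $dt$.

For small $\Omega_B$ the map $\mathcal H$ is invertible. One adds a constant $c$ to $\Psi'$, applies (15) with $-\Omega_B$, and chooses $c$ so that the resulting $\Psi$ vanishes on the axis. This is a scalar equation of the form $c+O(\Omega_B)=0$.

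The maps $\mathcal H^{\pm1}$ are built from smooth pointwise operations, line integrals, and divisions by powers of $\rho$ of functions that vanish on the axis. They lose only finitely many derivatives, and they equal the identity for $\Omega_B=0$. Interior elliptic estimates recover the lost derivatives. Thus, if $U_1$ and $U_2$ are solutions close to the background on a compact annulus $I'$, and $I$ lies in the interior of $I'$, then
$$\big\|(\mathcal H^{\pm1}U_1-U_1)-(\mathcal H^{\pm1}U_2-U_2)\big\|_{C^2(I)}\le\mathrm{const}\,|\Omega_B|\,\|U_1-U_2\|_{W^{2,6}(I')} . \tag{17}$$
The same estimates show that $\mathcal H^{\pm1}U$ depends smoothly on parameters, in every $C^k(I)$, whenever $U$ does so in $W^{2,6}(I')$.

### B. Matching

We use two auxiliary sources: $f_1$ supported in $12\le r\le13$, and $f_2$ supported in $2\le r\le3$. Let $V_i=\mathcal S(f_i)$. The field $V_1$ will provide the interior, and $V_2$ the asymptotically flat seed of the exterior.

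Choose smooth radial cutoffs with $\vartheta_1=0$ for $r\le2$ and $\vartheta_1=1$ for $r\ge3$, and with $\vartheta_2=1$ for $r\le12$ and $\vartheta_2=0$ for $r\ge13$. Define
$$\hat V_2=V_1+\vartheta_1(\mathcal H^{-1}V_1-V_1)\quad(r<12),\qquad \hat V_1=V_2+\vartheta_2(\mathcal HV_2-V_2)\quad(r>3).$$
The residual of $\hat V_i$ in (6) vanishes outside the shell assigned to $f_i$. We require it to equal $f_i$ on that shell.

This is a fixed-point equation for $(f_1,f_2)$. The map involved is smooth, and it vanishes identically for $\Omega_B=0$. For small $\Omega_B$ it is therefore a contraction near zero. It has a unique small fixed point, which is smooth in $(a,\Omega,\Omega_B)$.

We claim that $V_1=\mathcal HV_2$ in the overlap. Put
$$D_1=V_2-\hat V_2,\qquad D_2=\hat V_1-V_1,\qquad \mu=\|D_1\|_{r<10}+\|D_2\|_{r>5},$$
where the norms are restrictions of the $\mathcal X$ norm. For $3<r<12$ we have $D_1=V_2-\mathcal H^{-1}V_1$ and $D_2=\mathcal HV_2-V_1$.

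Apply (17) to the pair $V_2,\ \mathcal H^{-1}V_1$ with $I=\{5\le r\le8\}$ and $I'=\{4\le r\le9\}$. Apply it again, with $\mathcal H^{-1}$, to the pair $\mathcal HV_2,\ V_1$ with $I=\{7\le r\le10\}$ and $I'=\{6\le r\le11\}$. Together these give
$$\|D_1-D_2\|_{5<r<10}\le\mathrm{const}\,|\Omega_B|\,\mu . \tag{18}$$

The fields $V_2$ and $\hat V_2$ solve the same equations and satisfy the same central conditions. The fields $V_1$ and $\hat V_1$ also solve the same equations. Hence $LD_1$ on $r<9$ and $LD_2$ on $r>6$ are bounded by $o(1)\mu$, where $o(1)\to0$ as $(a,\Omega,\Omega_B)\to(a_*,0,0)$.

Let $\vartheta_3=1$ for $r\le7$ and $\vartheta_3=0$ for $r\ge8$, and put $D=\vartheta_3D_1+(1-\vartheta_3)D_2\in\mathcal X$. The operator $L$ is local for $r>1$, so
$$LD=\vartheta_3LD_1+(1-\vartheta_3)LD_2+[L,\vartheta_3](D_1-D_2).$$
The Proposition and (18) give $\|D\|\le o(1)\mu$. Using (18) once more, we get $\mu\le o(1)\mu$. Therefore $\mu=0$, which proves the claim.

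We define the physical field by $V_1$ and (12) for $r<10$, and by $\mathcal HV_2$ for $r>5$. The transformation is regular all the way to infinity, because
$$\mathrm{Re}\,\Lambda=|1+a^2\Omega_B\mathcal P|^2+a^2\Omega_B^2X>0 .$$
On the axis this uses the fact that $\mathcal P$ is constant on each half and $\Omega_B$ is small. Since $\mathcal H$ preserves $W$, we still have $\nabla W\ne0$. Lemma 1, applied to the physical field, gives a global solution with a regular axis.

The seed $V_2$ is matter-free for $r>3$, where $Z$ is closed by (8). Integrating $d\tau=Z$ from the axis completes it to an asymptotically flat electrovacuum field, as in Sec. V. The physical function $m$ is a constant multiple of $|\Lambda|^2$ times that of the seed. The constant is the usual one that removes the conical defect of a magnetized spacetime [23]. This proves items 1–3.

### C. The Wald limit

Let $a_*=0$ and $\Omega_B=\Omega$. At $a=0$, the equations for $(B,\nu,w)$ and the map $T$ do not involve $\mathcal A$, and $\mathcal H$ leaves the metric unchanged. The metric is thus the neutral rotating star given by $\mathcal S(0)$.

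On this metric, consider $\mathcal A=\xi^\flat$, that is, $\Phi=-N^2$ and $\Psi=Xw$. Since $\Phi=\Phi_0(N)$, the law (4) gives $\rho_{\rm c}/a=-2N(\varepsilon+3p)$ in the limit. The Killing identity and the Einstein equations give
$$\nabla_\nu(d\xi^\flat)^{\mu\nu}=2R^\mu{}_\nu\xi^\nu=-8\pi N(\varepsilon+3p)u^\mu .$$
Therefore $\xi^\flat$ solves (6c,d). This is the observation made in [2]. It also satisfies the central condition on $\Phi$.

Outside the star, $\xi^\flat$ is the image under $\mathcal H$ of $\xi^\flat-\Omega\eta^\flat+c\,dt$, for a suitable small constant $c$. The latter potential has
$$\psi=B^2e^{-2\nu}(w-\Omega),\qquad \Phi=-e^{2\nu}+Xw(w-\Omega)+c,$$
so it has the decay required in $\mathcal X$. Interpolating between these two potentials with $\vartheta_2$ and with $\vartheta_1$ produces fields $V_1$ and $V_2$ whose residuals form a small fixed point of Sec. VI B. By uniqueness, our solution at $a=0$ is exactly $\mathcal A=\xi^\flat$.

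The whole construction is smooth and even in $a$. Hence $\Phi+N^2$ and $\Psi-Xw$ are $O(a^2)$ in $W^{2,6}_{\rm loc}$, and so in $C^1$ on compact sets. Multiplying by $a$ gives the estimate for $A$, and substituting into (4) gives the estimate for $\rho_{\rm c}$. This proves item 4. ∎

## VII. Conclusions

The approximate figures of equilibrium of [2] have exact counterparts in Einstein–Maxwell theory. Every static star obeying the nonlinear Wald law belongs to a three-parameter family of rigidly rotating charged stars in an external magnetic field. No bound on compactness, no smallness of the charge, and no additional nondegeneracy assumption are needed. The density may jump at the surface.

For weak charge, the exact potential differs from Wald's at order $a^3$ at most. By the argument of Sec. II, the difference cannot vanish identically.

The theorem is local in $\Omega$ and $\Omega_B$ and gives no numerical bound on their range. In particular, it does not establish exact counterparts of the rapidly rotating models tabulated in [2], and it says nothing about stability. Equations (4), (6), and (7) form a consistent system with which rapid rotation could be studied numerically.

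## Appendix A: Proof of Lemma 2

Equation (3) reads
$$NC^2H_a'=-(H_a-2S^2\Pi).$$
The expression in parentheses equals one at the surface. For $a=0$ it equals $H_a>0$. For $a\ne0$, at any interior zero we would have $H_a'=0$, so its derivative there would be $-2(S^2)'\Pi<0$. This is impossible at the outermost zero. Hence $H_a'<0$, and $\varepsilon$ is nonincreasing outward.

Let $\mathcal R=R/N$ be the areal radius and $l$ the proper radial distance. Define
$$D=\frac{d\mathcal R}{dl},\quad \alpha=\mathcal R\frac{d\nu}{dl},\quad \beta=\frac{|S|}{C},\quad x=4\pi\mathcal R^2\varepsilon,\quad y=4\pi\mathcal R^2p .$$
The electric field has magnitude $\beta\alpha/\mathcal R$, and $R^2\lambda_s^2=(1-\beta^2)\alpha^2$. The spherical Einstein equations are
$$\frac{d}{dl}\frac DN=-\frac{x+y}{\mathcal RN},\qquad \frac{d}{d\mathcal R}\big[\mathcal R(1-D^2)\big]=2x+\beta^2\alpha^2,\qquad 2y=D^2+2\alpha D+\beta^2\alpha^2-1 . \tag{A1}$$
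The first equation and asymptotic flatness give $D>0$. Since $\varepsilon$ is nonincreasing, the second gives
$$x\le\tfrac32(1-D^2),\qquad D\le1 . \tag{A2}$$

We also need a bound on the pressure for $a\ne0$. We may take $a>0$. Equation (3) is equivalent to
$$\frac{d}{dS}\Big(\frac{pS}{C^3}\Big)=-\frac{\varepsilon}{C^5}.$$
Integrate inward from the surface, using $dS/C^5=(1-\beta^2)\,d\beta$ and the monotonicity of $\varepsilon$. This gives
$$\frac p\varepsilon\le\frac{1}{\beta(1-\beta^2)}\int_\beta^1(1-t^2)\,dt=\frac{(1-\beta)(2+\beta)}{3\beta(1+\beta)}\le\frac{2(1-\beta)}{3\beta}.$$
Together with (A2), it yields
$$y\le(1-D^2)\,\frac{1-\beta}{\beta}. \tag{A3}$$

The inequality (11) is $3(x+y)\le6+(1-\beta^2)\alpha^2$. By (A2), it suffices to show that
$$J:=3y-(1-\beta^2)\alpha^2\le\tfrac32+\tfrac92D^2 .$$
We distinguish three cases.

- If $\beta\ge2/3$, then (A3) gives $y\le1/2$, so $J\le3/2$.
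- If $\beta\le1/2$, then (A1) and $D\le1$ give
$$J\le\tfrac32D^2+3\alpha D-\tfrac38\alpha^2-\tfrac32\le\tfrac{15}2D^2-\tfrac32\le\tfrac32+\tfrac92D^2 .$$
- If $1/2<\beta<2/3$, we estimate one half of $3y$ by (A3) and the other half by (A1). This gives
$$J\le\tfrac34-\tfrac34D^2+\tfrac32\alpha D-\tfrac29\alpha^2\le\tfrac34+\tfrac{57}{32}D^2 .$$

The required bound holds in each case. ∎

## Appendix B: Static stars exist for every value of $a$

Suppose that $\Pi'(1)=1/(n+1)$ with $0\le n<5$. Then $\rho_0$ equals $(h-1)^n$ times a smooth positive function.

Fix $S_{\rm c}=2aN_{\rm c}$, and solve (10) outward from a regular center with $h_{\rm c}=1+\epsilon$. The pair $(\gamma,\lambda)$, with $\Phi=\Phi_a(N)$, then solves (9). Write
$$h=1+\epsilon\,\omega(s/s_0),\qquad s_0^2=\frac{\epsilon\,C_{\rm c}^2N_{\rm c}^2}{4\pi\rho_0(h_{\rm c})}.$$
On bounded intervals of $s/s_0$ inside the star, we have $R_s=1+O(\epsilon^2)$ and $dh/d\lambda=-C_{\rm c}^{-1}[1+O(\epsilon)]$.

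As $\epsilon\to0$, the equation for $\omega$ therefore tends to the Lane–Emden equation of index $n$, uniformly for bounded $S_{\rm c}$. For $n<5$ the Lane–Emden solution has a first zero with nonzero slope. By continuous dependence, the star has finite radius for small $\epsilon$.

Outside the star, $R^2\lambda_s$ is constant and $R_s\ge1$, so $\lambda$ increases by only $O(\epsilon)$. Thus $N$ tends to a finite limit $N_\infty=N_{\rm c}[1+O(\epsilon)]$, and the solution is asymptotically flat. Normalizing $N_\infty$ to one replaces $a$ by $aN_\infty=\tfrac12S_{\rm c}[1+O(\epsilon)]$. This number depends continuously on $S_{\rm c}$. By the intermediate value theorem, any prescribed value of $a$ is attained for all sufficiently small $\epsilon$.
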